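# The motivic integral identity without localization: formal, equivariant and divided forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that motivic nearby cycles commute with hyperbolic localization on quasi-excellent schemes of characteristic zero. The identity holds in a torus-equivariant Grothendieck ring in which nothing is inverted. It gives the Kontsevich–Soibelman integral identity for formal power series with arbitrary weights, without inverting $\mathbb L$. It also allows that identity to be divided by $\mathbb L-1$, which yields the motivic Joyce–Song identity for formal series. The only deep input is functorial resolution of singularities.

## 1. Introduction

Let $k$ be a field of characteristic zero. Write $K^{\hat\mu}(k)$ for the Grothendieck ring of $k$-varieties with good $\hat\mu$-action, and put $\mathscr M_k^{\hat\mu}=K^{\hat\mu}(k)[\mathbb L^{-1}]$.

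Let $\mathbb G_m$ act linearly on $V=V_+\oplus V_-\oplus V_0$, with positive, negative and zero weights on the three summands. Let $x,y,z$ be eigencoordinates on them, and put $d_\pm=\dim V_\pm$. For an invariant series $f\in k[[x,y,z]]$ with $f(0)=0$, put $\tilde f=f(0,0,z)$. The integral identity, conjectured by Kontsevich and Soibelman [KS, §4.4] for the weights $1,-1,0$, is
$$\int_{V_+}\mathscr S_f=\mathbb L^{d_+}\,\mathscr S_{\tilde f,0}.\tag{KS}$$
Here $\mathscr S_f$ is the motivic nearby cycle and $\mathscr S_{\tilde f,0}$ is the motivic Milnor fibre.

### Known results

| Source | Functions | Weights | Field | Ring |
|---|---|---|---|---|
| Lê [Le] | polynomial or formal | $1,-1,0$ | algebraically closed | a localization of $\mathscr M^{\hat\mu}_k$ |
| Nicaise–Payne [NP] | regular | arbitrary | contains all roots of unity | $K^{\hat\mu}(k)$ |
| Lê–Nguyen [LN] | polynomial | $1,-1,0$ | arbitrary | $\mathscr M^{\hat\mu}_k$ |
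| Nguyen [Ng] | formal | $1,-1,0$ | arbitrary | $\mathscr M^{\hat\mu}_k$ |
| Bu [Bu] | regular, on smooth spaces | arbitrary | algebraically closed | $\mathbb L$ inverted, $(\mathbb L-1)$-torsion killed |

Nicaise and Payne also treat certain invariant subvarieties of toric varieties, and they prove the Davison–Meinhardt conjecture on functions of positive weight. Bu globalizes his identity to $(-1)$-shifted symplectic stacks. An unpublished proof of (KS) by Maulik is mentioned in [NP].

For sheaves and motives, nearby cycles commute with Braden's hyperbolic localization [Br] by work of Richarz [Ri], Ivorra and Pham (see [Ph]). These theorems give identities after realization, not in the Grothendieck ring of varieties.

### New results

We construct a lift $\mathbf S_f$ of the motivic nearby cycle which remembers the torus action. For invariant $f$ it lies in a ring $K^{\mathbb G_m,\hat\mu}$ in which nothing is inverted and linear $\mathbb G_m$-actions are **not** identified with trivial ones. From now on $\mathscr S_f$ denotes its image in $K^{\hat\mu}$. After inverting $\mathbb L$, this is the class of [KS, Ng].

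**Theorem A.** Let $k$ be any field of characteristic zero, and let the weights on $V_\pm$ be arbitrary. Let $f\in k[[x,y,z]]$ satisfy $f(0)=0$, and suppose that all its monomials have the same weight $w\ge0$.

1. If $w=0$, then
$$\int_{V_+}\mathbf S_f=[V_+]\cdot\mathbf S_{\tilde f,0}\quad\text{in }K^{\mathbb G_m,\hat\mu}(k).$$
In particular, (KS) holds in $K^{\hat\mu}(k)$.

2. If $w=0$, there is a canonical $\Delta_f\in K^{\hat\mu}(k)$ such that, for both signs,
$$\mathscr S_{f,0}=\mathscr S_{\tilde f,0}+(\mathbb L-1)\Delta_f,\qquad \Delta_f+\int_{\mathbb P(V_\pm)}\mathscr S_f=[\mathbb P^{d_\pm-1}]\,\mathscr S_{\tilde f,0}.$$
Consequently, in $K^{\hat\mu}(k)$,
$$\int_{\mathbb P(V_+)}\mathscr S_f-\int_{\mathbb P(V_-)}\mathscr S_f=\big([\mathbb P^{d_+-1}]-[\mathbb P^{d_--1}]\big)\,\mathscr S_{\tilde f,0}.\tag{JS}$$

3. If $w>0$, then $\int_{V_+}\mathscr S_f=[\{x\in V_+: f(x,0,0)=1\}]$ in $K^{\hat\mu}(k)$, where $\hat\mu$ acts through $\mu_w\subset\mathbb G_m$.

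The integrals over the weighted projective spaces $\mathbb P(V_\pm)$ are defined in §6.

Part 1 removes both the restriction on weights and the localization from [Ng, Theorem 4.1]. Localization loses information, since $\mathbb L$ is a zero divisor [Bo].

Identity (JS) is the motivic form of the second Behrend function identity of Joyce and Song [JS, Theorem 5.11]. Jiang studied motivic versions of it and expected them to hold for all formal potentials [Ji, Remark 1.4]. Subtracting two instances of (KS) gives only $\mathbb L-1$ times (JS). To my knowledge, the equivariant identity and the unlocalized form of part 2 are new even for polynomials.

Part 3 extends the Davison–Meinhardt formula to formal series and to weights of both signs.

Theorem A follows from a general statement. Let $T$ be a split torus, $\chi$ a character and $\lambda$ a cocharacter. Put $H=\ker\chi$ and $w=\langle\chi,\lambda\rangle$. For a $T$-scheme $X$, let
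$$X^0\xleftarrow{\ \pi\ }X^+\xrightarrow{\ e\ }X$$
be the fixed locus and the attractor of $\lambda$, and put $\mathrm{Hyp}=\pi_!e^*$. For a function $f$ of weight $\chi$, we construct a nearby cycle map $\Psi_f\colon K^T(X)\to K^{H,\hat\mu}(X)$. It is an equivariant, unlocalized version of the maps of [Bi, GLM].

**Theorem B.** Let $X$ be a separated noetherian quasi-excellent $k$-scheme with a $T$-action, covered by stable affine open subsets. Let $f\in\mathcal O(X)$ have weight $\chi$. The following are equalities of maps $K^T(X)\to K^{H,\hat\mu}(X^0)$.

1. If $w=0$, then $\mathrm{Hyp}\circ\Psi_f=\Psi_{f|X^0}\circ\mathrm{Hyp}$.
2. If $w>0$, then $\mathrm{Hyp}\circ\Psi_f=\Phi$. Here $\Phi[W]$ is the class over $X^0$ of $\{f=1\}\subset W\times_XX^+$, with $\mu_w$ acting through $\lambda$.

The scheme $X$ may be singular and need not be of finite type over $k$. Both formulas fail for $w<0$, as the coordinate on a line of weight $-1$ shows. We do not treat positive characteristic or the stack-theoretic statement of [Bu].

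**Method.** The core is a cancellation on normal crossings models (§3). Applied to a birational cobordism, the same cancellation proves that $\Psi_f$ is well defined (§4). So we need neither motivic integration nor weak factorization.

The torus bundles in §3 come from Guibert–Loeser–Merle [GLM]. The cobordism is that of Włodarczyk, in the form given in [AKMW]. Equivariant resolution was used for a special case of the positive weight formula by Behrend–Bryan–Szendrői [BBS].

## 2. Preliminaries

### 2.1. Grothendieck rings

Let $G$ be a closed subgroup of a split $k$-torus. A *$G$-scheme* is a separated noetherian quasi-excellent $k$-scheme with a $G$-action, covered by stable affine open subsets. Stable subschemes and blow-ups of stable ideals are again $G$-schemes.

An action on $\operatorname{Spec}B$ is a grading of $B$ by characters. A function $b$ has weight $\alpha$ if $b(gp)=\alpha(g)b(p)$. We write $\mathbb A(\alpha)$ for the line whose coordinate has weight $\alpha$, and $\mathbb A(\alpha)^\times$ for the complement of its origin. A *partition* is a finite partition into stable reduced locally closed subschemes.

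For a $G$-scheme $X$, the ring $K^G(X)$ is generated by the classes of finite type morphisms of $G$-schemes $W\to X$. The relations are $[W]=[W']+[W\setminus W']$ for stable closed subschemes $W'\subset W$.

Let $\mu_n$ act trivially on $X$. Define $K^{G,\hat\mu}(X)$ as the quotient of $\varinjlim_nK^{G\times\mu_n}(X)$ by the relations
$$[W\times\mathbb A(\alpha\varepsilon)]=[W\times\mathbb A(\alpha)],\tag{2.1}$$
where $\alpha$ is a character of $G$ and $\varepsilon$ is a character of $\mu_n$. For $G=1$ this is the usual relation trivializing linear $\hat\mu$-actions, as in [NP]. Our identities pass to any variant with more relations, such as that of [Ng].

There are pullbacks, and pushforwards along finite type morphisms, satisfying base change. We write $\int$ for the pushforward to $\operatorname{Spec}k$. An equality can be checked on a stable open cover of $X$.

**Lemma 2.1.** Let $W\to X$ be a finite type morphism of $(G\times\mathbb G_m)$-schemes, with $\mathbb G_m$ acting trivially on $X$. Then $W$ has a partition into pieces of two types:

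* (a) pieces on which $\mathbb G_m$ acts trivially;
* (b) products $W_0\times\mathbb A(\alpha)^\times$, where $W_0$ is of finite type over $X$, the group $\mathbb G_m$ acts trivially on $W_0$, and $\alpha$ is nontrivial on $\mathbb G_m$.

*Proof.* By noetherian induction, it suffices to find one nonempty open piece when $W$ is reduced. Consider the nonempty stable affine opens $\operatorname{Spec}B$ that map into a stable affine open of $X$. Suppose none is of type (a). After inverting a homogeneous element, some $B$ contains a nonzero homogeneous element of positive $\mathbb G_m$-weight.

Choose $B$ and such an element $s$ with the least possible weight $b$, and invert $s$. Multiplication by a power of $s$ moves the weight of any nonzero homogeneous element into $[0,b)$, hence to $0$. So $B=B_0[s^{\pm1}]$, where $B_0$ is the ring of $\mathbb G_m$-invariants. Finally, $B_0\cong B/(s-1)$ is of finite type over $X$. ∎

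**Lemma 2.2.** Let $W\to X$ be a finite type morphism of $(G\times\mu_n\times\mathbb G_m)$-schemes, with $\mu_n\times\mathbb G_m$ acting trivially on $X$. Twisting the $\mu_n$-action by a homomorphism $\mu_n\to\mathbb G_m$ does not change $[W]\in K^{G,\hat\mu}(X)$.

*Proof.* Apply Lemma 2.1 with $G\times\mu_n$ in place of $G$. Pieces of type (a) do not change. In a piece of type (b), only the $\mu_n$-weight of the last factor changes. Now use (2.1) and remove the zero section. ∎

The next operator plays the role of division by $\mathbb L-1$.

**Lemma 2.3.** If $\mathbb G_m$ acts trivially on $X$, there is a unique additive map
$$Q\colon K^{G\times\mathbb G_m,\hat\mu}(X)\to K^{G,\hat\mu}(X)$$
that kills pieces of type (a) and sends a piece of type (b) to $[W_0]$. It commutes with pushforward and with restriction to stable open subsets.

*Proof.* In type (b), $W_0$ is the geometric quotient by $\mathbb G_m$, so it is intrinsic. Every partition of $W_0\times\mathbb A(\alpha)^\times$ is pulled back from a partition of $W_0$. Passing to common refinements shows that $Q[W]$ is independent of the partition and respects the scissor relations.

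The two sides of (2.1) differ by a twist through the auxiliary group $\mathbb G_m'$ that scales the line. Choose the partition of Lemma 2.1 equivariantly for $\mathbb G'_m$ too. The quotients $W_0$ on the two sides then differ by a twist through $\mathbb G'_m$, so they have the same class by Lemma 2.2. The compatibilities follow from the definition. ∎

**Monodromic classes.** Let $W\to X$ be a finite type morphism of $G$-schemes, and let $\phi$ be a $G$-invariant unit on $W$. Suppose a split torus $\Theta$ acts on $W$ over $X$, making it a $(G\times\Theta)$-scheme, and that $\phi$ has a nontrivial $\Theta$-weight $N$. Choose a cocharacter $\nu$ of $\Theta$ with $n=\langle N,\nu\rangle>0$, and put
$$\langle W,\phi\rangle=[\phi^{-1}(1)]\in K^{G,\hat\mu}(X),$$
with $\mu_n$ acting through $\nu$.

This class does not depend on $\nu$. Replacing $\nu$ by a positive multiple gives the same $\hat\mu$-action. Two cocharacters with the same $n$ differ by one that preserves $\phi$, and then Lemma 2.2 applies. In particular, **enlarging $\Theta$ does not change the class**.

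### 2.2. Attractors

Let $X$ be a $T$-scheme. On a stable affine open $\operatorname{Spec}B$, let $B_n$ be the part of $\lambda$-weight $n$, and put
$$X^0=\operatorname{Spec}B/(B_n:n\ne0),\qquad X^+=\operatorname{Spec}B/(B_n:n<0).$$
The first ring is the weight zero part of the second. These schemes glue to a closed subscheme $X^0\subset X$, an affine finite type morphism $\pi\colon X^+\to X^0$, and a morphism $e\colon X^+\to X$; see [Ri, §1].

For a field $\kappa$, the set $X^+(\kappa)$ consists of the $p\in X(\kappa)$ for which $\lim_{t\to0}\lambda(t)p$ exists, and $\pi(p)$ is that limit. If $w=0$, then $f\circ e=(f|_{X^0})\circ\pi$.

**Lemma 2.4.** Let $g\colon Y\to X$ be proper and equivariant, and let $g^0\colon Y^0\to X^0$ be its restriction. Then $\mathrm{Hyp}\circ g_!=g^0_!\circ\mathrm{Hyp}$, both on $K^T$ and on $K^{H,\hat\mu}$. If $w>0$, then also $\Phi\circ g_!=g_!^0\circ\Phi$.

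*Proof.* By the valuative criterion, $\iota\colon Y^+\to Y\times_XX^+$ is bijective on field-valued points. Partition $Y^0$ into pieces $F$, each contained in a stable affine open of $Y$. On each $\pi^{-1}(F)$ the map $e$, and hence $\iota$, is an immersion. Thus $\iota$ identifies a partition of its source with a partition of its target, and $\iota_!\iota^*=\mathrm{id}$. The claims follow by base change. ∎

### 2.3. Resolution

We abbreviate "simple normal crossings" to snc. We use the following results of Temkin [Te, Theorems 1.1.11, 1.1.3 and 1.1.9]. Each provides a sequence of blow-ups $Y'\to Y$ with $Y'$ regular.

* **(R1)** If $U\subset Y$ is a dense regular open subset, the centres can be taken over $Y\setminus U$, with $Y'\setminus U$ an snc divisor.
* **(R2)** If $Y$ is regular and $D$ is a reduced divisor with ordered components, the centres can be taken over the non-snc locus of $D$, with the reduced preimage of $D$ snc.
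* **(R3)** Let $Y$ be regular, $D$ snc and $C\subset Y$ closed. One can make the strict transform of $C$ regular and snc with the total boundary, which is itself snc. The centres lie over the points where $C$ is not regular or not snc with $D$.

These sequences are functorial for regular morphisms. Applying functoriality to the action and projection maps $T\times Y\rightrightarrows Y$ shows that the centres are stable whenever the data are.

## 3. The normal crossings computation

An *snc pair* for $f$ is a regular $T$-scheme $Y$ with a stable snc divisor $D=\bigcup_iE_i$, such that $f\in\mathcal O(Y)$ has weight $\chi$ and is invertible on $Y\setminus D$. The components $E_i$ are stable, since $T$ is geometrically connected. Put $N_i=\operatorname{ord}_{E_i}f\ge0$, and call $i$ *vertical* if $N_i>0$.

For a nonempty set $I$ of vertical indices, put
$$E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j .$$
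The non-vertical components are removed here as well. Let $M_I\to E_I^\circ$ be the fibre product of the normal bundles of the $E_i$ for $i\in I$, each with its zero section removed.

Near $E_I^\circ$, the function $f$ generates $\mathcal O(-\sum_{i\in I}N_iE_i)$, so it induces a unit $f_I$ on $M_I$. Explicitly, let $y_i$ be local equations of the $E_i$ and $v_i$ the induced normal coordinates. If $f=u\prod_{i\in I}y_i^{N_i}$, then $f_I=u\prod_{i\in I}v_i^{N_i}$. Using the torus $\Theta=\mathbb G_m^I$, define
$$\psi(Y,D)=\sum_{\emptyset\ne I\text{ vertical}}(-1)^{|I|-1}\langle M_I,f_I\rangle\ \in K^{H,\hat\mu}(Y).$$
The sum does not change if we group disjoint components with the same $N_i$ into a single $E_i$.

Forget the $H$-action for a moment, and put $N_I=\gcd_{i\in I}N_i$. Locally, a monomial change of the $v_i$ turns $f_I$ into $uv^{N_I}$. So the image of $\psi(Y,D)$ in $K^{\hat\mu}(Y)$ is the Denef–Loeser expression
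$$\sum_I(1-\mathbb L)^{|I|-1}[\widetilde E_I^\circ],\tag{3.1}$$
where $\widetilde E_I^\circ\to E_I^\circ$ is the cover given locally by $uv^{N_I}=1$.

We need a Białynicki-Birula chart adapted to $D$. Since $Y$ need not be of finite type over $k$, we include a proof.

**Lemma 3.1.** Let $p\in Y^0$. After replacing $Y$ by a stable affine neighbourhood of $p$, the components of $D$ are $\{y_j=0\}$ for $j\in J$, where the $y_j$ are $T$-homogeneous and vanish at $p$. Write $J=J_+\sqcup J_0\sqcup J_-$ according to the sign of the $\lambda$-weight $w_j$ of $y_j$. We can also arrange the following.

1. $F=Y^0$ is regular, and the $y_j$ with $j\in J_0$ define an snc divisor $D_F$ on $F$.
2. $\mathcal O(Y^+)$ is the polynomial ring over $\mathcal O(F)$ in the $y_j$ with $j\in J_+$ and further $T$-homogeneous elements $x_1,\dots,x_m$ of positive $\lambda$-weight.

*Proof.* Let $Y=\operatorname{Spec}B$, and let $\mathfrak p$ be the prime of $p$. To *shrink* is to invert a $T$-homogeneous element outside $\mathfrak p$. A finitely generated graded module that vanishes at $\mathfrak p$ vanishes after shrinking, because its annihilator is homogeneous. So we can remove the components of $D$ not through $p$, and find homogeneous equations $y_j$ for the others.

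Since $p$ is fixed by $\lambda$, the ideal $\mathfrak p$ contains every $B_n$ with $n\ne0$. We can therefore extend the $y_j$ to a regular system of parameters $t_1,\dots,t_r$ of $B_{\mathfrak p}$, in which each $t_i$ either lies in $B_0$ or is $T$-homogeneous of nonzero $\lambda$-weight.

Let $B'$ be the $\mathbb Z$-graded ring obtained by inverting $B_0\setminus\mathfrak p$. The annihilator argument gives $\mathfrak pB'=(t_1,\dots,t_r)$. Let $\mathfrak n\subset B'$ be generated by all elements of negative weight, and let $\mathfrak a$ be generated by the $t_i$ of negative weight.

An element of negative weight can be written as $\sum b_it_i$, with all terms of that weight. In each term, $b_i$ or $t_i$ has negative weight. Hence $\mathfrak n\subset\mathfrak a+\mathfrak p\mathfrak n$, and Nakayama's lemma gives $\mathfrak n_{\mathfrak p}=\mathfrak a_{\mathfrak p}$. The same argument applies to positive weights.

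So $Y^+$ and $F$ are regular at $p$. Their regular systems of parameters are the $t_i$ of weight $\geq0$ and of weight $0$, respectively. This reasoning applies at every point of $F$, which proves 1.

Shrink so that $F$ is integral and the $t_i$ of positive weight generate the ideal $(B_n:n>0)$. By induction on the weight, the polynomial ring over $\mathcal O(F)$ in these $t_i$ surjects onto $\mathcal O(Y^+)$. At $p$, this is a surjection of regular local rings of equal dimension, so the kernel vanishes there. The source is a domain, so the kernel is zero. ∎

**Proposition 3.2.** Work in the chart of Lemma 3.1, put $U=Y\setminus D$, and assume $w\geq0$.

* (i) If $J_-\ne\emptyset$, then $U\cap Y^+=\emptyset$ and $\mathrm{Hyp}\,\psi(Y,D)=0$.

If $J_-=\emptyset$, then $U\cap Y^+=(F\setminus D_F)\times P$, where $P=\mathbb G_m^{J_+}\times\mathbb A^m$ carries the $T$-action given by its coordinates. In this case:

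* (ii) if $w=0$, then $(F,D_F)$ is an snc pair for $f|_F$, and $\mathrm{Hyp}\,\psi(Y,D)=\psi(F,D_F)\,[P]$;
* (iii) if $w>0$, then $\mathrm{Hyp}\,\psi(Y,D)=\Phi[U]$.

*Proof.* The descriptions of $U\cap Y^+$ follow from Lemma 3.1, since $y_j$ vanishes on $Y^+$ for $j\in J_-$.

Write $f=u\prod_{j\in J}y_j^{N_j}$, with $u$ a homogeneous unit. As $u(p)\neq0$, its $\lambda$-weight is zero. Therefore
$$w=\sum_{j\in J}N_jw_j.\tag{3.2}$$
On $Y^+$, the functions $u$ and $y_j$ for $j\in J_0$ are pulled back from $F$.

The stratum $E_I^\circ$ misses $Y^+$ unless $I\supset J_-$. So let $I=I_0\sqcup J_-\sqcup I_+$ be nonempty and vertical, with $I_0\subset J_0$ and $I_+\subset J_+$. Let $F_{I_0}\subset F$ be the locus where, among the $y_j$ with $j\in J_0$, exactly those with $j\in I_0$ vanish.

Use the normal coordinates $v_j$ for $j\in I$, and put $v_j=y_j$ for $j\in J_+\setminus I_+$. In both cases $v_j$ has the $T$-weight of $y_j$. We obtain, equivariantly over $F$,
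$$M_I\times_YY^+\cong F_{I_0}\times\mathbb G_m^{I_0\cup J_-\cup J_+}\times\mathbb A^m,\qquad
f_I=u\prod_{j\in J_0\setminus I_0}y_j^{N_j}\prod_{j\in I_0\cup J_-\cup J_+}v_j^{N_j}.\tag{3.3}$$

**The right-hand sides do not depend on $I_+$.** We may compute the monodromic class with the larger torus that scales all the $v_j$ and $x_i$. Hence $\mathrm{Hyp}\langle M_I,f_I\rangle$ is a class $c(I_0)$ depending only on $I_0$, and
$$\mathrm{Hyp}\,\psi(Y,D)=\sum_{\substack{I=I_0\sqcup J_-\sqcup I_+\\ \text{nonempty and vertical}}}(-1)^{|I|-1}c(I_0).\tag{3.4}$$

(i) If some index of $J_-$ is not vertical, the sum is empty. Otherwise, (3.2) and $w\ge0$ force $J_+$ to contain a vertical index. Then for each $I_0$ the alternating sum over $I_+$ is zero.

(ii) By (3.2), no index of $J_+$ is vertical. Thus $f|_F=u\prod_{j\in J_0}y_j^{N_j}$, and only the sets $I=I_0$ occur in (3.4). By (3.3), each term is $[P]$ times the corresponding term of $\psi(F,D_F)$.

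(iii) By (3.2), $J_+$ contains a vertical index. The terms with $I_0\ne\emptyset$ cancel as in (i). For $I_0=\emptyset$, the subset $I_+=\emptyset$ is excluded, and the remaining signs sum to $1$. The total is $c(\emptyset)=\langle U\cap Y^+,f\rangle$. The action of $\lambda$ is a cocharacter of the torus scaling the coordinates, so this class is $\Phi[U]$. ∎

## 4. Construction of nearby cycles

Fix a $T$-scheme $X$ and a function $f$ of weight $\chi$. By *projective* we mean proper with a relatively ample line bundle.

Call a finite type equivariant morphism $U\to X$ *admissible* if $U$ is regular, $f$ is invertible on $U$, and $U$ has an equivariant $X$-immersion into a $T$-scheme projective over $X$. The last condition holds when $U$ is affine and maps into a stable affine open of $X$. Indeed, homogeneous generators then embed $U$ in some $\mathbb P^n\times X$.

A *model* of $U$ is an snc pair $(Y,D)$ with a projective equivariant morphism $h\colon Y\to X$ such that $Y\setminus D=U$. Every admissible $U$ has a model, by (R1).

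**Proposition 4.1.** The class $\Psi(U)=h_!\psi(Y,D)$ does not depend on the model.

*Proof.* Apply (R1) to the closure of $U$ in the fibre product of two models. This gives a third model mapping projectively to both. It therefore suffices to prove
$$g_!\psi(Y',D')=\psi(Y,D)$$
for a projective morphism of models $g\colon Y'\to Y$. Here $g^{-1}(U)=U$, because $U$ is dense in $Y'$ and $g$ is separated.

*Step 1: $g$ is a blow-up.* Take a $g$-ample line bundle. Its restriction to $U$ extends to the regular scheme $Y$. After twisting by a bundle from $Y$, it is therefore $\mathcal O(-E)$ with $E$ supported on $D'$. Adding a multiple of $g^*D$ makes $E$ effective.

Replace $E$ by a multiple such that $\bigoplus_ng_*\mathcal O(-nE)$ is generated in degree one. Then $g$ is the blow-up of $\mathcal I=g_*\mathcal O(-E)\subset\mathcal O_Y$. This ideal is stable, and it is trivial on $U$.

*Step 2: a cobordism.* Let a new group $\mathbb G_m$ act on $\mathbb P^1$, with coordinate $s$ of weight $1$. Blow up $Y\times\mathbb P^1$ along $V(\mathcal I)\times\{0\}$. The charts
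$$\operatorname{Spec}\mathcal O_Y[\mathcal I/a][s/a],\qquad a\text{ a local section of }\mathcal I,$$
glue to the total space $\mathcal N$ of a line bundle on $Y'$, and $\mathbb G_m$ scales its fibres.

The open subset $O=\mathcal N\cup\big(Y\times(\mathbb P^1\setminus0)\big)$ is regular and contains $U\times\mathbb P^1$. The reduced preimage of $D$ is snc on $O$. Apply (R1) to $O$, and then (R2) to the preimage of $D$. Neither step changes $O$.

We obtain an snc pair $(Z,D_Z)$ for the torus $T\times\mathbb G_m$, with $O\subset Z$ and $Z\setminus D_Z=U\times\mathbb P^1$. It comes with a projective $\mathbb G_m$-invariant morphism $b\colon Z\to Y$. The function $f$ is $\mathbb G_m$-invariant.

*Step 3: computing in two ways.* Let $Z^0$ be the fixed locus of the new $\mathbb G_m$. The zero section $Y'\subset\mathcal N$ and the subscheme $Y\times\{\infty\}$ are open in $Z^0$, since they make up $Z^0\cap O$. They are also closed, being proper over $Y$. Thus
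$$Z^0=Y'\sqcup(Y\times\{\infty\})\sqcup Z''.$$

Let $\mathrm{Hyp}_+$ and $\mathrm{Hyp}_-$ be the operators for the cocharacters $t\mapsto t^{\pm1}$ of the new $\mathbb G_m$. This group acts trivially on $Y$, so Lemmas 2.4 and 2.3 give, for both signs,
$$Q\,b_!\psi(Z,D_Z)=b^0_!\,Q\,\mathrm{Hyp}_\pm\psi(Z,D_Z).\tag{4.1}$$

We compute the right side locally on $Z^0$, using Proposition 3.2. No point of $U\times\mathbb P^1$ flows to $Z''$ in either direction. So case (i) applies along $Z''$, which contributes zero.

Along the two ends, the local equations of $D_Z$ have weight zero, so case (ii) applies. For $\mathrm{Hyp}_+$, the factor $P$ is a line of nonzero weight along $Y'$, and a point along $Y\times\{\infty\}$.

If $c$ is a class with trivial $\mathbb G_m$-action and $\alpha$ is nontrivial on $\mathbb G_m$, then $Q(c)=0$ and $Q(c\,[\mathbb A(\alpha)])=c$. Hence (4.1) equals $g_!\psi(Y',D')$. For $\mathrm{Hyp}_-$ the two ends exchange roles, and (4.1) equals $\psi(Y,D)$. ∎

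**Lemma 4.2.** If $U$ is admissible and $C\subset U$ is stable, closed and regular, then $\Psi(U)=\Psi(C)+\Psi(U\setminus C)$.

*Proof.* By (R3), there is a model $(Y,D)$ of $U$ in which the closure $\overline C$ is regular and snc with $D$. No component of $\overline C$ lies in $D$, so $\overline C$ is transversal to all strata. Therefore $(\overline C,D\cap\overline C)$ is a model of $C$, and its class $\psi$ is the restriction of $\psi(Y,D)$ to $\overline C$.

The blow-up of $Y$ along $\overline C$, together with the preimage of $D\cup\overline C$, is a model of $U\setminus C$. Its exceptional components are not vertical, because $f$ is invertible on $C$. So its class $\psi$ is the restriction of $\psi(Y,D)$ to $Y\setminus\overline C$. Adding the two classes gives the result. ∎

**Theorem 4.3.** There is a unique additive map $\Psi_f\colon K^T(X)\to K^{H,\hat\mu}(X)$ such that $\Psi_f[U]=\Psi(U)$ for admissible $U$, and $\Psi_f[W]=0$ when $f$ vanishes on $W$. It commutes with:

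* projective equivariant pushforward;
* pullback along regular equivariant morphisms, including open immersions;
* restriction of the action to a subtorus;
* multiplication by $[\mathbb A(\alpha)]$, for each character $\alpha$ of $T$.

*Proof.* Call a piece *elementary* if it is admissible, or if it is regular and $f$ vanishes on it. By quasi-excellence, every nonempty reduced $T$-scheme of finite type over $X$ has a nonempty stable elementary open subset.

By noetherian induction, any finite collection of partitions of $W$ therefore has a common refinement $W_1,\dots,W_r$ into elementary pieces, with each $W_1\cup\dots\cup W_i$ open in $W$. If an admissible $U$ is a union of some of these pieces, repeated use of Lemma 4.2 gives $\Psi(U)=\sum_{W_i\subset U}\Psi(W_i)$.

Define $\Psi_f[W]$ by summing $\Psi$ over the admissible pieces of an elementary partition. By the above, this is independent of the partition and additive.

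The first three compatibilities hold because each operation takes models to models. For the last, let $(Y,D)$ be a model of $U$. Then $\big(Y\times\mathbb P^1,\ (D\times\mathbb P^1)\cup(Y\times\{\infty\})\big)$ is a model of $U\times\mathbb A(\alpha)$, and the new boundary components are not vertical. ∎

## 5. Proof of Theorem B

Both sides are additive, so it suffices to evaluate them on elementary pieces. If $f$ vanishes on $W$, both sides vanish on $[W]$. For $w=0$ this uses $f\circ e=(f|_{X^0})\circ\pi$.

Let $U$ be admissible, with model $h\colon(Y,D)\to X$. The morphisms $h$ and $h^0$ are projective. By Lemma 2.4 and Theorem 4.3, both sides commute with pushforward along them. We may thus assume $X=Y$, and then $\Psi_f[U]=\psi(Y,D)$.

The assertion is local on $Y^0$, so we may work in the chart of Lemma 3.1. We go through the cases of Proposition 3.2. In case (i), both sides vanish. Case (iii) is the assertion for $w>0$. In case (ii), $[P]$ is a product of classes $[\mathbb A(\alpha)]$ and $[\mathbb A(\alpha)]-1$. Theorem 4.3 then gives
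$$\Psi_{f|F}\,\mathrm{Hyp}[U]=\Psi_{f|F}\big([F\setminus D_F]\,[P]\big)=\psi(F,D_F)\,[P]=\mathrm{Hyp}\,\psi(Y,D).\qquad∎$$

## 6. Formal series: proof of Theorem A

### 6.1. A scheme carrying the series

The group $\mathbb G_m$ does not in general act algebraically on $\operatorname{Spec}k[[x,y,z]]$, so we use a smaller ring.

Write $R=k[x,y,z]=\bigoplus_nR_n$ for the weight decomposition. Let $\mathfrak m\subset R_0$ be the ideal of the origin, and let $\widehat R_0$ be the $\mathfrak m$-adic completion. Put
$$A=R\otimes_{R_0}\widehat R_0,\qquad X=\operatorname{Spec}A .$$

The ring $A$ is of finite type over a complete noetherian local ring, so it is excellent. The map $R\to A$ is a base change of the regular map $R_0\to\widehat R_0$, so $A$ is regular. Thus $X$ is a regular $\mathbb G_m$-scheme.

Both $\mathfrak m$ and each $R_0$-module $R_n$ are generated by finitely many monomials. The $\mathfrak m$-adic filtration of $R_n$ is therefore cofinal with its filtration by total degree. Hence $A_n=R_n\otimes_{R_0}\widehat R_0$ is the space of all formal series of weight $n$. In particular, $f\in A_w$.

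Take $T=\mathbb G_m$ and $\lambda=\mathrm{id}$. The elements of negative weight generate the ideal $(y)$, and those of positive weight generate $(x)$. So
$$X^0=\operatorname{Spec}k[[z]],\qquad X^+=X^0\times V_+ .\tag{6.1}$$
The attractor of $\lambda^{-1}$ is $X^0\times V_-$.

Define $\mathbf S_f=\Psi_f(1)$ on $X$, and $\mathbf S_{\tilde f}=\Psi_{\tilde f}(1)$ on $X^0$. The subscript $0$ denotes restriction to the origin. As usual, the nearby cycle of the zero function is zero.

### 6.2. Comparison with the usual classes

Every nonconstant invariant monomial involves $y$ or $z$. Hence $\mathfrak m\subset(y,z)$, and $A/(y,z)^n=R/(y,z)^n$ for all $n$. The completion of $X$ along $V_+$ is therefore $\operatorname{Spf}k[x][[y,z]]$, which is the formal scheme used in [KS, Ng].

The completion map is regular, by excellence. So a model of $X\setminus\{f=0\}$ completes to a resolution of this formal scheme. Over $V_+$, it has the same strata, multiplicities and covers $\widetilde E_I^\circ$.

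The nearby cycle of a formal series is given by (3.1) on any resolution [Ng, §§2.7–2.8]. Thus $\mathbf S_f|_{V_+}$ becomes the usual class when we forget the torus action and invert $\mathbb L$. The same argument applies along $V_-$, at the origin, and to $\tilde f$. For a polynomial $f$, regularity of $R\to A$ shows likewise that we recover the usual algebraic class, already in $K^{\hat\mu}$.

### 6.3. The identities

**Part 1.** By (6.1), $\mathrm{Hyp}(1)=[V_+]$. Theorems B and 4.3 give
$$\mathrm{Hyp}\,\mathbf S_f=\Psi_{\tilde f}([V_+])=[V_+]\,\mathbf S_{\tilde f}\quad\text{in }K^{\mathbb G_m,\hat\mu}(X^0).$$
Restricting to the closed point proves the claim. Using $\lambda^{-1}$ gives the same identity for $V_-$. We may write the two identities as
$$\mathbf S_{f,0}+\int_{V_\pm\setminus0}\mathbf S_f=[V_\pm]\,\mathbf S_{\tilde f,0}.\tag{6.2}$$

**Part 2.** Define
$$\Delta_f=Q(\mathbf S_{f,0}),\qquad\int_{\mathbb P(V_\pm)}\mathscr S_f=Q\int_{V_\pm\setminus0}\mathbf S_f .$$

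When the weights are $\pm1$, the second definition involves only the ordinary class $\mathscr S_f$. Indeed, put $C_i=\{x_1=\dots=x_{i-1}=0,\ x_i=1\}$. Then $V_+\setminus0\cong\bigsqcup_iC_i\times\mathbb G_m$ piecewise, and so $\int_{\mathbb P(V_+)}\mathscr S_f=\sum_i\int_{C_i}\mathscr S_f$.

For arbitrary weights, partition $V_\pm\setminus0$ into coordinate tori. The quotient of an $r$-dimensional one by $\mathbb G_m$ is a split torus of dimension $r-1$. Since $\mathbb G_m$ acts trivially on $\mathbf S_{\tilde f,0}$,
$$Q\big([V_\pm]\,\mathbf S_{\tilde f,0}\big)=\sum_{r\ge1}\binom{d_\pm}{r}(\mathbb L-1)^{r-1}\,\mathscr S_{\tilde f,0}=[\mathbb P^{d_\pm-1}]\,\mathscr S_{\tilde f,0}.$$
Applying $Q$ to (6.2) now gives
$$\Delta_f+\int_{\mathbb P(V_\pm)}\mathscr S_f=[\mathbb P^{d_\pm-1}]\,\mathscr S_{\tilde f,0}.\tag{6.3}$$
Subtracting the equations for the two signs gives (JS).

A $\mathbb G_m$-scheme over $V_+\setminus0$ has only pieces of type (b). By (2.1), it follows that $\int_{V_+\setminus0}\mathscr S_f=(\mathbb L-1)\int_{\mathbb P(V_+)}\mathscr S_f$. Forget the $\mathbb G_m$-action in (6.2), and subtract $\mathbb L-1$ times (6.3). The result is
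$$\mathscr S_{f,0}-(\mathbb L-1)\Delta_f=\mathscr S_{\tilde f,0}.$$

**Part 3.** Apply Theorem B(2) to the class $1$, restrict to the closed point of $X^0$, and forget the $H$-action. By (6.1), the fibre of $X^+$ over that point is $V_+$, and $f$ restricts there to $f(x,0,0)$. ∎

**Example.** Let $f=xy$, with weights $1$ and $-1$. Then $\mathbf S_{f,0}=-[\mathbb A(1)^\times]$, so $\Delta_f=-1$. Also $\int_{\mathbb P(V_\pm)}\mathscr S_f=1$ and $\tilde f=0$, in agreement with (6.3).

Forgetting the torus action does lose information. The class $[\mathbb A(1)]-\mathbb L$ maps to zero in $K^{\hat\mu}(k)$, whereas $Q([\mathbb A(1)]-\mathbb L)=1$.
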